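# A short proof of coercivity for the non-local optimized Schwarz method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Claeys reformulated the heterogeneous Helmholtz problem on an arbitrary Lipschitz partition of $\mathbb R^d$, cross points included, as an interface equation with operator $I-\Pi S$. He proved that this operator is coercive. We give a short proof of his theorem in full generality. The exchange operator $\Pi$ is self-adjoint, so it drops out of $\operatorname{Im}((S-\Pi)p,p)$, and what remains is a multiple of the real part of the Helmholtz energy. Thus $S-\Pi$ satisfies a Gårding inequality, and only its injectivity has to be checked. No transmission problem is solved in the proof.

## 1. The theorem

The setting is that of [1]. Let $d\in\{1,2,3\}$. Let $\Omega_0,\dots,\Omega_J$ be disjoint Lipschitz open sets whose closures cover $\mathbb R^d$, all bounded except $\Omega_0$. Put $\Gamma=\bigcup_j\partial\Omega_j$. Cross points are allowed.

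The coefficients satisfy
$$\mu,\ \mu^{-1},\ \kappa\in L^\infty(\mathbb R^d),\qquad \mu>0,\qquad \operatorname{Im}\kappa^2\ge0,\qquad \mu|_{\Omega_j}\in W^{1,\infty}(\Omega_j),$$
with $\mu=1$ and $\kappa=\kappa_0>0$ outside some ball. For compactly supported $f\in L^2(\mathbb R^d)$, the scattering problem is to find $u\in H^1_{\rm loc}(\mathbb R^d)$ such that
$$-\operatorname{div}(\mu\nabla u)-\kappa^2u=f,\qquad \lim_{\rho\to\infty}\int_{|x|=\rho}|\partial_\rho u-i\kappa_0u|^2\,d\sigma=0. \tag{1}$$

Write $\tau_Du$ and $\tau_Nu$ for the tuples of Dirichlet traces and outward normal derivatives on the $\partial\Omega_j$, each taken from inside $\Omega_j$. Write $\langle\cdot,\cdot\rangle$ for the sum of the bilinear duality pairings on these boundaries.

Fix $\gamma,\omega>0$. Let $T=\operatorname{diag}(T_j)$, where $T_j:H^{1/2}(\partial\Omega_j)\to H^{-1/2}(\partial\Omega_j)$ is the Dirichlet-to-Neumann map of $\gamma^{-2}-\Delta$ in $H^1(\Omega_j)$. It is a real, symmetric, positive isomorphism. We work in the Hilbert space
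$$H=\prod_{j=0}^J H^{-1/2}(\partial\Omega_j),\qquad (p,q)=\langle p,T^{-1}\bar q\rangle,\qquad \|p\|^2=(p,p).$$

Let $G$ be the decaying fundamental solution of $\gamma^{-2}-\Delta$. The *exchange operator* is
$$\Pi=I-2\tau_N\Psi,\qquad \Psi p(x)=\sum_j\int_{\partial\Omega_j}G(x-y)\,p_j(y)\,d\sigma(y).$$

A *piecewise solution with source $f$* is a function $u$, of class $H^1_{\rm loc}(\overline\Omega_j)$ on each subdomain, that satisfies the radiation condition and solves the differential equation in each $\Omega_j$. Nothing is required across $\Gamma$. Its *flux* and its *Robin traces* are
$$n=\mu\,\tau_Nu,\qquad \tau_\pm u=n\pm i\omega T\tau_Du .$$

**Theorem** (Claeys [1, Theorem 7.1]). *Each $p\in H$ equals $\tau_-u$ for exactly one source-free piecewise solution $u$, so the scattering operator $Sp:=\tau_+u$ is well defined. We have $\|\Pi S\|\le1$, and there is $\alpha>0$ such that*
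$$\operatorname{Re}\big((I-\Pi S)p,\,p\big)\ge\alpha\|p\|^2\qquad\text{for all }p\in H.$$

Section 4 proves the theorem. Section 5 deduces the other two conclusions of [1]: the interface equation is equivalent to (1), and Richardson's iteration converges geometrically.

## 2. Earlier proofs and what is new

**Earlier proofs.** The method goes back to Després [2]. Collino, Ghanemi and Joly [3] proved geometric convergence in the absence of cross points.

In [1] the theorem comes after eighteen numbered statements. They include the polarity of the single-trace spaces, a calculus of layer potentials, and a decomposition of all Dirichlet–Neumann data into matching data and Cauchy data. Coercivity then follows from a computation with the associated oblique projector.

Later treatments are simpler in two respects. They define $\Pi$ through a projection, and they deduce coercivity from the contractivity of $\Pi S$ and a bound on $(I-\Pi S)^{-1}$. See Claeys and Parolin [4] and Claeys [5] for finite elements, Claeys [6] for bounded cavities, and Pechstein [7] for an abstract theory. This is the simplest route I know of, and it is still the one used in 2026 [8, 9].

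On this route the main work is to bound the inverse. At the continuous level this takes two stages.

1. Prove, or assume, that the global Helmholtz problem is solvable for general right-hand sides. This follows from uniqueness by the Fredholm alternative.
2. Transfer solvability to the interface. One converts arbitrary interface data into data for a global problem, solves that problem, and recovers interface unknowns from the solution. In [1, 6] this is organized through spaces of Cauchy data.

**What is new.** We remove the second stage by applying the Fredholm alternative on the interface instead of in the volume. This is possible because of the identity
$$\boxed{\ \operatorname{Im}\big((S-\Pi)p,\,p\big)=2\omega\operatorname{Re}a(u,u)\ }$$
where $a$ is the Helmholtz form and $u$ is the source-free piecewise solution with $\tau_-u=p$. Proving the identity amounts to expanding one inner product.

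The resulting proof needs no existence or stability theorem for (1), no problem with prescribed jumps, and no decomposition into Cauchy data. A single use of Green's formula handles the original integral definition of $\Pi$, with no double-layer potentials or polarity lemma. We also prove that $S$ is well defined, which [1] leaves to the reader.

**Related ideas and scope.** The statements of Steps 1 and 2 below are due to Claeys [1], identity (5) is Després's energy identity, and Step 6 is the argument of [4]. All are proved here. Cancellation of a coupling term in a Gårding inequality also occurs in multi-trace integral equations [10].

For constant coefficients in a bounded domain, with $\omega=1$, Claeys [9] recently showed that $S-iI$ is compact and used this to analyse GMRES. That argument needs the Helmholtz operator to have the same principal part as $\gamma^{-2}-\Delta$. The boxed identity does not.

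Like the theorem in [1], ours asserts the existence of $\alpha$. We do not reprove the later bounds on $\alpha$ in terms of inf-sup constants [4, 5, 6].

## 3. Standard background

Besides basic Sobolev theory (traces, extensions, Green's formula, compact embedding), we use three classical facts. None concerns domain decomposition.

Fix an open ball $D$ centred at the origin that contains $\Gamma$ and the supports of $f$, $\mu-1$ and $\kappa-\kappa_0$.

**(F) Fredholm alternative.** Let $L$ be a bounded operator on a Hilbert space satisfying $\operatorname{Re}(Lx,x)\ge c\|x\|^2-\|Kx\|^2$, where $c>0$ and $K$ is a compact operator into a Hilbert space. If $L$ is injective, it has a bounded inverse. Indeed, $L+K^*K$ is invertible by the Lax–Milgram lemma, so $L$ is Fredholm of index zero.

**(R) Radiation condition on a sphere.** Each $g\in H^{1/2}(\partial D)$ is the trace of exactly one outgoing solution of $\Delta u+\kappa_0^2u=0$ outside $D$. The map $\Lambda g=\partial_\rho u|_{\partial D}$ is bounded into $H^{-1/2}(\partial D)$, and
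$$\operatorname{Re}\langle\Lambda g,\bar g\rangle_{\partial D}\le0,\qquad \operatorname{Im}\langle\Lambda g,\bar g\rangle_{\partial D}>0\qquad(g\ne0).$$
See [11, §2.6] and [12, Lemma 3.3]. For $d=1$, $\Lambda=i\kappa_0$.

**(U) Uniqueness.** For $f=0$, the only solution of (1) is $u=0$.

The paper [1] takes both existence and uniqueness for (1) as known. We need only (U). For completeness, the appendix derives it from unique continuation.

**Weak form.** Set
$$V=\prod_jH^1(\Omega_j\cap D),\qquad V_0=H^1(D)\subset V,\qquad B=T\tau_D:V\to H,\qquad X=B(V_0).$$
By the trace theorem, $B$ is bounded and has a bounded right inverse. By definition, $(p,Bv)=\langle p,\tau_D\bar v\rangle$. Functions with zero trace extend by zero, so $\ker B\subset V_0$. Hence
$$Bu\in X\iff u\in V_0. \tag{2}$$

The Helmholtz form on $V$ is
$$a(u,v)=\sum_j\int_{\Omega_j\cap D}\big(\mu\nabla u\cdot\nabla\bar v-\kappa^2u\bar v\big)\,dx-\langle\Lambda u,\bar v\rangle_{\partial D}.$$
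It is bounded. By (R) and the hypotheses on $\mu$ and $\kappa$,
$$\operatorname{Re}a(v,v)\ge c\|v\|_V^2-C\|v\|_{L^2(D)}^2,\qquad \operatorname{Im}a(v,v)\le0. \tag{3}$$
Here and below, $c$ and $C$ are positive constants that may change from line to line.

By (R), we may identify a piecewise solution with its restriction to $D$. Green's formula then says that $u\in V$ is a piecewise solution with source $f$ and flux $n\in H$ if and only if
$$a(u,v)=(n,Bv)+\int_Df\bar v\,dx\qquad\text{for all }v\in V. \tag{4}$$
In this notation, $\tau_\pm u=n\pm i\omega Bu$.

## 4. Proof of the theorem

**Step 1. $\Pi$ is an orthogonal reflection.** Let $p\in H$ and $P=\tau_N\Psi$. The function $w=\Psi p$ is the convolution of $G$ with the distribution $v\mapsto\langle p,\tau_Dv\rangle$, which belongs to $H^{-1}(\mathbb R^d)$. Therefore $w\in H^1(\mathbb R^d)$ and
$$\int_{\mathbb R^d}\big(\nabla w\cdot\nabla\bar v+\gamma^{-2}w\bar v\big)\,dx=(p,Bv)\qquad\text{for all }v\in H^1(\mathbb R^d).$$
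In particular $(\gamma^{-2}-\Delta)w=0$ in each $\Omega_j$, so $Pp=T\tau_Dw\in X$. By Green's formula in each $\Omega_j$, the left side equals $(Pp,Bv)$, so $p-Pp\perp X$. Thus $P$ is the orthogonal projector onto $X$, and $\Pi=I-2P$ is self-adjoint and unitary.

**Step 2. Transmission conditions.** For a piecewise solution $u$ with source $f$,
$$\tau_-u-\Pi\tau_+u=2Pn-2i\omega(I-P)Bu .$$
The two terms on the right are orthogonal, so this vanishes exactly when $Bu\in X$ and $n\perp X$. By (2) and (4), these conditions say that $u\in V_0$ and $a(u,v)=\int_Df\bar v\,dx$ for all $v\in V_0$. This is the weak form of (1). Hence
$$\tau_-u=\Pi\tau_+u\iff u\text{ solves (1)}.$$

**Step 3. Two identities.** Let $u$ be a source-free piecewise solution. Taking $v=u$ in (4) gives $(n,Bu)=a(u,u)$. Expanding $\tau_\pm u=n\pm i\omega Bu$, we obtain
$$\|\tau_+u\|^2-\|\tau_-u\|^2=4\omega\operatorname{Im}a(u,u)\le0, \tag{5}$$
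$$(\tau_+u,\tau_-u)=\|n\|^2-\omega^2\|Bu\|^2+2i\omega\operatorname{Re}a(u,u). \tag{6}$$

**Step 4. $S$ is a well-defined contraction.** By (4), $u$ is a piecewise solution with source $f$ and $\tau_-u=p$ exactly when
$$a(u,v)-i\omega(Bu,Bv)=(p,Bv)+\int_Df\bar v\,dx\qquad\text{for all }v\in V. \tag{7}$$
The form on the left satisfies the first inequality in (3), since the added term is purely imaginary for $v=u$. If $p=0$ and $f=0$, then (5) gives $\tau_+u=0$, so $u=0$ by Step 2 and (U). By (F), problem (7) is well posed.

For $f=0$, write its solution as $u=Ep$, where $E:H\to V$ is bounded. Then $S=\tau_+E$ is well defined, and $\|\Pi S\|=\|S\|\le1$ by (5). Testing (7) with a $v$ such that $Bv=p$ and $\|v\|_V\le C\|p\|$ gives the usual trace bound
$$\|p\|\le C\|Ep\|_V. \tag{8}$$

**Step 5. $S-\Pi$ is invertible.** Since $\Pi$ is self-adjoint, $(\Pi p,p)$ is real. So (6), (3) and (8) give
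$$\operatorname{Im}\big((S-\Pi)p,\,p\big)=2\omega\operatorname{Re}a(Ep,Ep)\ \ge\ c\|p\|^2-C\|Ep\|_{L^2(D)}^2 .$$
The map $E:H\to L^2(D)$ is compact, because $V$ embeds compactly in $L^2(D)$. If $Sp=\Pi p$, then $p=\Pi Sp$, so $Ep=0$ by Step 2 and (U), and hence $p=0$. Now (F), applied to $-i(S-\Pi)$, shows that $S-\Pi$ has a bounded inverse.

**Step 6. Coercivity.** Put $r=(I-\Pi S)p=-\Pi(S-\Pi)p$. Since $\|p-r\|=\|\Pi Sp\|\le\|p\|$, expanding the square gives
$$2\operatorname{Re}(r,p)\ge\|r\|^2=\|(S-\Pi)p\|^2. \tag{9}$$
The theorem follows, with $\alpha=\tfrac12\|(S-\Pi)^{-1}\|^{-2}$. $\qquad\blacksquare$

## 5. The interface equation

Let $\phi_f$ be the solution of (7) with $p=0$, and put $g=\Pi\tau_+\phi_f$.

**Corollary.** *The equation $(I-\Pi S)p=g$ has a unique solution $p\in H$. The function $u=Ep+\phi_f$ is the unique solution of (1), and $p=\tau_-u$. For $0<\beta<1$ and any $p^0\in H$, the iterates*
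$$p^{k+1}=(1-\beta)p^k+\beta(\Pi Sp^k+g)$$
*satisfy*
$$\|p^{k+1}-p\|^2\le\big(1-2\alpha\beta(1-\beta)\big)\,\|p^k-p\|^2 .$$

*Proof.* The operator $I-\Pi S=-\Pi(S-\Pi)$ is invertible by Step 5. The piecewise solution $u=Ep+\phi_f$ has $\tau_-u=p$ and
$$\tau_-u-\Pi\tau_+u=(I-\Pi S)p-g=0.$$
It therefore solves (1) by Step 2, and it is the only solution by (U).

Put $e=p^k-p$ and $r=(I-\Pi S)e$, so that $p^{k+1}-p=e-\beta r$. By (9) and the theorem,
$$\|e-\beta r\|^2\le\|e\|^2-2\beta(1-\beta)\operatorname{Re}(r,e)\le\big(1-2\alpha\beta(1-\beta)\big)\|e\|^2.\qquad\blacksquare$$

Since $\alpha\le\|I-\Pi S\|\le2$, this implies the bound with factor $1-\alpha^2\beta(1-\beta)$ in [1, §7.3]. Existence for (1), which is an input in [1], is here a consequence.

## Appendix. The classical uniqueness statement (U)

Nothing here is new, and [1] takes this fact for granted. We include a proof because $\mu$ may jump across $\Gamma$. The strategy is that of Ball, Capdeboscq and Tsering-Xiao [13].

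Let $u$ solve (1) with $f=0$. Then $a(u,u)=0$. Taking imaginary parts and using (R), we find that $u$ vanishes on $\partial D$, hence outside $D$. If $d=1$, the pair $(u,\mu u')$ solves a linear differential system with bounded coefficients, so $u=0$.

For $d=2,3$ we use unique continuation [14, Theorem 17.2.6] in the following form. Let $m$ be positive and Lipschitz, and let $\kappa$ be bounded. If an $H^1_{\rm loc}$ solution of $\operatorname{div}(m\nabla u)+\kappa^2u=0$ on a connected open set vanishes on a nonempty open subset, then it vanishes identically.

After splitting the $\Omega_j$ into their finitely many components, we may assume that they are connected. Each $\mu|_{\Omega_j}$ extends to a positive Lipschitz function $m_j$ on $\mathbb R^d$. Call $\Omega_j$ *active* if $u\not\equiv0$ on it. By unique continuation, $F=\operatorname{supp}u$ is the union of the closures of the active subdomains.

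Suppose that $F\neq\emptyset$. Then $F$ is compact with nonempty interior, so $\partial F$ has positive $(d-1)$-dimensional Hausdorff measure. Every point of $\partial F$ lies on the boundary of an active subdomain and on the boundary of an inactive one.

By Rademacher's theorem, $\Omega_j$ has Lebesgue density $1/2$ at almost every point of $\partial\Omega_j$, with respect to surface measure. So almost every point of $\Gamma$ lies on at most two of the boundaries. Consequently some $x\in\partial F$ lies in the closure of exactly one active subdomain, say $\Omega_j$.

In a small ball around $x$, the function $u$ vanishes outside $\overline\Omega_j$, so it solves the equation there with $m_j$ in place of $\mu$. It also vanishes on a nonempty open subset of this ball. Hence it vanishes on the whole ball, contradicting $x\in\operatorname{supp}u$. $\qquad\blacksquare$
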